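\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\dl{\delta}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\FF{\mathbb{F}}
\newcommand\hf{\tfrac12}
\newcommand\cH{\mathcal{H}}
\newcommand\hH{\hat{\mathcal{H}}}
\newcommand\Cl{\widehat S(2)^\circ}
\newcommand\A{\mathrm{A}}
\newcommand\C{\mathrm{C}}
\newcommand\J{\mathrm{J}}
\newcommand\IY{\mathrm{IY}}
\newcommand\ch{\operatorname{char}}
\newcommand\ad{\mathrm{ad}}
\newcommand\lla{\langle\!\langle}
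\newcommand\rra{\rangle\!\rangle}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\setlist[enumerate,2]{label={\upshape(\alph*)}}

\title{Axial algebras of Monster type with a fixed axis:\\ a direct classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McInroy and Shpectorov listed the algebras of Monster type which complete a shape on the axet $X_1(1+n)$, $n$ odd. Their proof rests on the classification of symmetric $2$-generated algebras. We give a short proof by hand which uses no classification theorem. It also shows that the statement needs two amendments, in characteristics $5$ and $11$, and we construct the algebras responsible.
\end{abstract}

\section{Introduction}

An axial algebra of Monster type $(\al,\bt)$ is generated by idempotents, called axes, which behave like those of the Griess algebra. Each axis gives an automorphism of order at most $2$, and these permute the axes. McInroy and Shpectorov \cite{MS} call the resulting combinatorial object an \emph{axet}. A \emph{shape} on an axet prescribes its $2$-generated subalgebras, and the problem is to find the algebras which realise it, its \emph{completions}.

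The main result of \cite{MS}, Theorem 8.1 there, solves this for the axet $X_1(1+n)$, made of a fixed axis $a$ and the vertices of an $n$-gon, $n$ odd. The proof, the only one we know of, reduces the question to symmetric $2$-generated algebras. It then quotes their classification, due to Yabe \cite{Y}, Franchi and Mainardis \cite{FM}, and Franchi, Mainardis and McInroy \cite{FMM}, and inspects the families one at a time. Among other things, this needs explicit bases for ideals of the Highwater algebra and a check of the fusion law for an extra idempotent in several algebras.

In this paper we work forwards from the fusion law instead. Three identities, which come from expanding one product, determine the $2$-generated algebras with an odd axet. A fourth relation then accounts for $a$. From the literature we take only the existence and multiplication tables of the algebras named in the theorem.

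Two sets of parameters turn out to be exceptional:
\begin{enumerate}[leftmargin=1.6cm]
\item[(E5)] $\ch\FF=5$, $(\al,\bt)=(2,\hf)$, $3\mid n$ and $n\geq15$;
\item[(E11)] $\ch\FF=11$, $(\al,\bt)=(\hf,\frac3{16})$ and $n=5$.
\end{enumerate}
Our result is as follows; Theorem \ref{main} gives the lists in full.

\begin{theorem}
Let $A$ be a completion of a shape on $X_1(1+n)$, $n\geq3$ odd.
\begin{enumerate}
\item Outside \textup{(E5)} and \textup{(E11)}, the conclusion of \textup{\cite[Theorem 8.1]{MS}} holds.
\item In \textup{(E11)}, it holds once one $8$-dimensional algebra is added to the list.
\item In \textup{(E5)}, it holds provided certain explicit vectors $y_{j,k}\in A$ vanish.
\end{enumerate}
\end{theorem}

The statement as printed in \cite{MS} is false in (E11), and for every $n$ in (E5); see Examples \ref{ex11} and \ref{ex5}. So we prove it for exactly those parameters for which it is true. Both omissions are inherited from the classification quoted there. We do not classify the completions in (E5) with some $y_{j,k}\neq0$.

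Several ingredients are not ours. The automorphism $\sg_a$ and the sequence of $2n$ axes which it produces come from \cite{MS}. The vectors $s_d$, $u_d$, $v_d$ below, and the idea of exploiting the symmetry of $s_1^2$, come from the proofs of Sakuma's theorem \cite{IPSS,HRS1} and from Rehren \cite{R}. Yabe \cite{Y} argues with linear relations between axes, and has versions of our identities for $j=k=1$. The induction in Proposition \ref{HW} is adapted from \cite{FM}, and Lemma \ref{Jordan} is from \cite{HRS2}. What we add is the uniform form of the identities, the use of the odd period, and the direct treatment of $a$.

Section \ref{sec:back} sets up notation and describes the algebras which occur. Section \ref{sec:sym} deals with $2$-generated algebras and Section \ref{sec:fixed} with the fixed axis. In Section \ref{sec:main} we put the two together and give the new examples.

\section{Background}\label{sec:back}

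\subsection{Axes and axets}

Throughout, $\ch\FF\neq2$, the scalars $1,0,\al,\bt$ are distinct and algebras are commutative. An \emph{axis} of $A$ is an idempotent $b$ whose adjoint has eigenspace decomposition $A=A_1\oplus A_0\oplus A_\al\oplus A_\bt$, where $A_1=\FF b$,
\[
A_0A_0\subseteq A_0,\qquad A_0A_\al\subseteq A_\al,\qquad A_\al A_\al\subseteq A_{\{1,0\}}:=A_1\oplus A_0,
\]
and the map $\tau_b$ which negates $A_\bt$ and fixes the other summands is an automorphism. If $A_\bt=0$, then the map $\sg_b$ which negates $A_\al$ and fixes $A_{\{1,0\}}$ is an automorphism too. Write $\ph_b(x)b$ for the component of $x$ in $A_1$. Checking on eigenvectors gives $\ph_b(bx)=\ph_b(x)$ and
\begin{align}
b(bx)&=\al\,bx+(1-\al)\ph_b(x)b &&\text{if }\tau_bx=x,\label{quad}\\
b(ux)&=u(bx)&&\text{if }u\in A_{\{1,0\}}(b).\label{seress}
\end{align}
The second is the Seress Lemma \cite{HRS1}.

The axet $X=X_1(1+n)$ consists of $a$ and $b_i$, $i\in\mathbb Z/n$. Here $\tau_a$ acts trivially, and $\tau_i:=\tau_{b_i}$ fixes $a$ and sends $b_j$ to $b_{2i-j}$. As in \cite{MS}, we identify $X$ with its image in a completion $A$. So $A$ is generated by $1+n$ distinct axes permuted in this way, and $A_Y$ is the subalgebra generated by $Y\subseteq X$. Nothing else about shapes is needed.

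\subsection{Dihedral sequences}

Call a sequence of axes $(b_i)_{i\in\mathbb Z}$ \emph{dihedral} if $\tau_0b_i=b_{-i}$ and the algebra $B$ it generates has an automorphism $T$ with $Tb_i=b_{i+1}$. Then $B=\lla b_0,b_1\rra$, and $B$ is symmetric, as $T\tau_0$ swaps $b_0$ and $b_1$. The \emph{period} is the order of $T$; period $n$ means that the axet is the $n$-gon $X(n)$. A vector is \emph{invariant} if $T$ fixes it, and $\equiv$ denotes congruence modulo invariant vectors. Set $L=\ad_{b_0}$, $\ph=\ph_{b_0}$, $\eta=\al-\bt$ and
\[
\lm_d=\ph(b_d),\qquad x_d=b_d+b_{-d},\qquad s_d=b_0b_d-\bt(b_0+b_d).
\]
Note that $s_0=(1-2\bt)b_0$. Since $b_d-b_{-d}$ is a $\bt$-eigenvector, $s_d=s_{-d}$ is fixed by $\tau_0$. It is also fixed by $T^d\tau_0$, so \emph{$T^d$ fixes $s_d$}. Applying $L-\bt$, we see that
\begin{equation}\label{transfer}
\textstyle\sum\xi_db_d=0\ \text{ and }\ \sum\xi_d=0\quad\text{imply}\quad\sum\xi_ds_d=0.
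\end{equation}

Put $m_d=\bt-(1-\al)\lm_d$ and
\[
v_d=s_d+\tfrac\bt2x_d+(\bt-\lm_d)b_0,\qquad u_d=s_d-\tfrac\eta2x_d+m_db_0.
\]
Then $v_d=\hf L(x_d-2\lm_db_0)\in B_\al(b_0)$ and $u_d=v_d-\frac\al2(x_d-2\lm_db_0)\in B_0(b_0)$. Expanding $Lu_d=0$ gives
\begin{equation}\label{Ls}
Ls_d=\eta s_d+\tfrac{\bt\eta}2x_d+\gm_db_0,\qquad\gm_d:=\bt\eta-m_d.
\end{equation}
If $s_d$ is invariant, the translates of \eqref{Ls} give every product $b_is_d$.

\subsection{The known algebras}

Each algebra below is generated by a dihedral sequence of axes, and exists whenever its parameters are defined and $1,0,\al,\bt$ are distinct \cite{HRS2,R,Y,MS,MM}.

The algebra $3\C(\bt)$ has basis $b_0,b_1,b_2$, with $b_0b_1=\frac\bt2(b_0+b_1-b_2)$ and so on. For $\bt=\hf$, the algebra $S(\dl)$ has basis $b_0,b_1,s_1$, with $s_1$ acting as the scalar $\frac{\dl-2}8$; for $\dl=2$ it is written $\Cl$. We let $N(n)$ be the set of $\dl$ for which $\left(\begin{smallmatrix}\dl&-1\\1&0\end{smallmatrix}\right)$ has order $n$. In the next four algebras $s_2$ is invariant.
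\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
Algebra&Basis&Relations&$\lm_1$\\\hline
$3\A(\al,\bt)$&$b_0,b_1,b_2,s_1$&period $3$&$\frac{3\al^2+3\al\bt-\al-2\bt}{4(2\al-1)}$\\
$5\A(\al,\frac{5\al-1}8)$&$b_0,\dots,b_4,s_1$&period $5$, $s_1+s_2=-\frac\bt2\sum b_i$&$\frac{3\bt}4$\\
$\IY_3(\al,\hf,\mu)$&$b_{-1},b_0,b_1,s_1$&$x_1\equiv2\mu b_0$, $s_2=(2\mu+2)s_1$&$\frac\al2-\frac{(\al-2)(\mu+1)}4$\\
$\IY_5(\al,\hf)$&$b_{-2},\dots,b_2,s_1$&$s_2=4s_1-\frac14(x_2-4x_1+6b_0)$&$1$
\end{tabular}
\end{center}

The algebras $6\A(\al,\frac{\al^2}{4(1-2\al)})$ and $6\J(2\bt,\bt)$ have period $6$ and basis $b_0,\dots,b_5,s_1,a$. The vector $a$ is invariant, $a,b_i,b_{i+3}$ multiply as in $3\C(\al)$, and
\begin{equation}\label{six}
\lm_1=\tfrac\bt2+\tfrac{\bt^2}\al,\qquad
\bt\big(s_2+\tfrac\bt2(b_0+b_2+b_4)\big)+(\tfrac\al2-\bt)\big(s_1+\tfrac\bt2(b_1+b_3+b_5-a)\big)=0.
\end{equation}
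In the bases of \cite[Section 7.2]{MS}, $(a,s_1)$ is $(c,\frac\bt2(c+z-\sum b_i))$ and $(u,-\frac\bt2w)$, respectively.

Finally, let $(\al,\bt)=(2,\hf)$, so that $\ch\FF\neq3$. The Highwater algebra $\cH$ \cite{FMS,Y} has $\lm_1=1$ and a basis consisting of the $b_i$ and the $s_d$, $d\geq1$, which are invariant. In characteristic $5$ it has a cover $\hH$ \cite{FM}. There, for $3\mid d$, the vector $s_d$ is replaced by three basis vectors $s_d,Ts_d,T^2s_d$, each fixed by $T^3$, and $(T^rs_j)(T^ts_k)$ is symmetric in $r$ and $t$. In other characteristics we put $\hH=\cH$. By definition, $\hH_n$ is the quotient of $\hH$ by the ideal generated by $b_0-b_n$, and $\hH^J_{2n}$ is the largest quotient of $\hH_{2n}$ in which all the elements $b_i+b_{i+n}-b_ib_{i+n}$ are equal. Likewise for $\cH_n$ and $\cH^J_{2n}$.

To recognise these algebras, it is enough to look at products with axes.

\begin{lemma}\label{rec}
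Let $M$ be generated by a dihedral sequence $(\hat b_i)$, which spans the subspace $W$. Suppose $\psi\colon M\to B$ is linear, each $b_i:=\psi(\hat b_i)$ is an axis, and $\psi(\hat b_ix)=b_i\psi(x)$ for all $i$ and $x$. Then $\psi(x\hat s_d)=\psi(x)\psi(\hat s_d)$ for all $x\in W+M_{\{1,0\}}(\hat b_0)$. In particular, if $W$ and the $\hat s_d$ span $M$, then $\psi$ is a homomorphism.
\end{lemma}
\begin{proof}
If $u\in M_{\{1,0\}}(\hat b_0)$, then $\psi(u)\in B_{\{1,0\}}(b_0)$. By \eqref{seress},
\[
\psi(u(\hat b_0\hat b_d))=\psi(\hat b_0(u\hat b_d))=b_0(\psi(u)b_d)=\psi(u)(b_0b_d).
\]
This gives the first claim. For the second, note that $\hat s_d\in W+\FF\hat u_d$.
\end{proof}

\begin{corollary}\label{table}
Suppose that $s_2$ is invariant in $B$, and that $B$ has the relations and the value of $\lm_1$ shown in the table for an algebra $M$. Then $B$ is a quotient of $M$.
\end{corollary}
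\begin{proof}
The relations express $s_2$ and all the $b_i$ in terms of the basis; in the last row they give $(T-1)^5b_0=0$. So there is a linear map $M\to B$ which matches up $s_1$, $s_2$ and the axes. For each $i$, the vectors $\hat b_{i-2},\dots,\hat b_{i+2},\hat s_1$ span $M$. Their products with $\hat b_i$ are given by the definition of $s_d$ and by \eqref{Ls}, so Lemma \ref{rec} applies.
\end{proof}

\section{Symmetric $2$-generated algebras}\label{sec:sym}

In this section $B$ is generated by a dihedral sequence with $b_0\neq b_1$.

\subsection{Three identities}

Define scalars
\[
\ep_d=(1-\al)\lm_d+\bt(2\eta-1),\qquad h_d=2(1-2\al)\lm_d+2\al\eta+2\bt(2\bt-1).
\]

\begin{proposition}
Suppose $s_j$ and $s_k$ are invariant. Write $\bar s=s_{k+j}+s_{k-j}$, and similarly $\bar x$ and $\bar v$. Let $w=(T^j+T^{-j}-2)\bar s$ and $\kappa=2\lm_j-\lm_{k+j}-\lm_{k-j}$. Then
\begin{gather}
\ph(w)=2(1-2\bt)\kappa,\tag{A}\label{IA}\\
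h_kv_j+h_jv_k+\eta(4\bt-\al)\bar v+(\bt-\tfrac\al2)Lw\in\FF b_0,\tag{B}\label{IB}\\
\ep_kx_j+(1-\al)\kappa b_0+(3\bt-\al)\bar s-\hf(L-\bt)w\equiv0.\tag{C}\label{IC}
\end{gather}
\end{proposition}
\begin{proof}
By \eqref{Ls} and the definition of $s_d$,
\[
x_ks_j=2\eta s_j+\tfrac{\bt\eta}2\bar x+\gm_jx_k,\qquad x_jx_k=2\bt(x_j+x_k)+2\bar s+w,
\]
and the first formula also holds with $j$ and $k$ swapped. Hence
\begin{equation}\label{ux}
u_jx_k=2\eta s_j-\bt\eta x_j+\tfrac{\bt\eta}2\bar x-\eta\bar s-\tfrac\eta2w+m_j(L-1)x_k.
\end{equation}
The fusion law gives $\ph(u_jx_k)=0$. Since $\ph(x_d)=2\lm_d$ and $\ph(s_d)=(1-\bt)\lm_d-\bt$, this is \eqref{IA}.

Next, $v_jv_k-u_ju_k=\frac\al2\big(u_jx_k+(x_j-2\lm_jb_0)v_k\big)$ lies in $B_{\{1,0\}}(b_0)$. So
\[
L(u_jx_k)+L(x_jv_k)-2\al^2\lm_jv_k\in\FF b_0.
\]
Modulo $\FF b_0$ we have $Lx_d=2v_d$ and $Ls_d=\eta v_d$, and therefore
\begin{align*}
L(u_jx_k)&=2\eta(\eta-\bt)v_j+2(\al-1)m_jv_k+\eta(\bt-\eta)\bar v-\tfrac\eta2Lw,\\
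L(x_jv_k)&=2\big(\gm_k+\bt^2+\al(\bt-\lm_k)\big)v_j+2(\eta^2+\bt^2)v_k+2\bt\eta\bar v+\tfrac\bt2Lw.
\end{align*}
Adding these gives \eqref{IB}.

Finally, $(L-\bt)x_d=2s_d+2\bt b_0$, so $(L-\bt)(u_jx_k)=2u_js_k$ by \eqref{seress}. Now $s_js_k$ is invariant. Using \eqref{Ls} and \eqref{ux}, the two sides are congruent to
\begin{gather*}
\bt\eta^2x_j+\eta(1-\al)\kappa b_0+\eta(2\bt-\eta)\bar s-\tfrac\eta2(L-\bt)w-\tfrac{\bt\eta^2}2\bar x+2m_jLs_k\\
\text{and}\qquad-\eta\gm_kx_j-\tfrac{\bt\eta^2}2\bar x+2m_jLs_k.
\end{gather*}
As $\ep_k=\gm_k+\bt\eta$, their difference is $\eta$ times the left side of \eqref{IC}.
\end{proof}

We may always take $j=k=1$, and then $w=2(Ts_2-s_2)+(1-2\bt)(x_1-2b_0)$. So
\begin{equation}\label{B1}
\eta(4\bt-\al)v_2+\nu v_1+(2\bt-\al)L(Ts_2-s_2)\in\FF b_0,
\end{equation}
where
\[
\nu=2h_1+(2\bt-\al)(1-2\bt)=4(1-2\al)\lm_1+4\al^2-2\al\bt+4\bt^2-\al-2\bt.
\]
If $s_2$ is invariant, then \eqref{B1} and \eqref{IC} give
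\begin{equation}\label{BC}
\eta(4\bt-\al)v_2+\nu v_1=0,\qquad \ep_1x_1\equiv\xi b_0\ \text{ for some }\xi\in\FF.
\end{equation}
If, in addition, $\bt=\hf$, they read
\begin{equation}\label{half}
(\al-2)v_2=4(\al-2\lm_1)v_1,\qquad(\lm_1-1)x_1+(2\lm_1-\lm_2-1)b_0\equiv0.
\end{equation}

\subsection{Three-term relations}

\begin{lemma}\label{three}
Suppose that $r=x_1-\dl b_0$ is invariant.
\begin{enumerate}
\item If $\bt\neq\hf$ and $s_2$ is invariant, then the period is $3$.
\item If $\bt=\hf$, then $B$ is a quotient of $\IY_3(\al,\hf,\frac\dl2)$ when $v_1\neq0$, and of $S(\dl)$ (or $\Cl$, if $\dl=2$) when $v_1=0$.
\item If the period $n$ is finite and $n\geq3$, then $\dl\in N(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying \eqref{transfer} to $r=Tr$ gives $(1+\dl)s_0=(2+\dl)s_1-s_2$. In (1) this forces $\dl=-1$, and then $r=Tr$ says $b_{-1}=b_2$.

In (2), $s_0=0$, so $s_2=(2+\dl)s_1$ is invariant. From $2r=(T+T^{-1})r$ we get $x_2\in(\dl+2)x_1+\FF b_0$, whence $v_2=(\dl+2)v_1$. If $v_1\neq0$, then \eqref{half} gives $\lm_1=\frac\al2-\frac18(\al-2)(\dl+2)$ and Corollary \ref{table} applies. If $v_1=0$, then $-4s_1=x_1-(4\lm_1-2)b_0$ and $\dl=4\lm_1-2$. By \eqref{Ls}, $s_1$ acts as $\frac{\dl-2}8$ on every axis, and hence on itself.

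For (3), if $\dl=2$, then $(T-1)^3b_0=0$. So $n=\ch\FF$ and $2\in N(n)$. Otherwise, the vectors $\bar b_i=b_i-\frac r{2-\dl}$ satisfy $\bar b_{i+1}=\dl\bar b_i-\bar b_{i-1}$. If $\bar b_1=\zeta\bar b_0$, then applying $\tau_0$ gives $\zeta=\zeta^{-1}$ and $n\leq2$. So $\bar b_0,\bar b_1$ are independent, and $T$ acts on their span with order $n$.
\end{proof}

\subsection{Algebras with an odd axet}

\begin{proposition}\label{odd}
Suppose that the period $n\geq3$ is odd. If $\bt\neq\hf$, then one of the following holds:
\begin{enumerate}
\item $n=3$, $v_1=0$, $\lm_1=\frac\bt2$ and $B$ is a quotient of $3\C(\bt)$;
\item $n=3$, $\al\neq\hf$ and $B$ is a quotient of $3\A(\al,\bt)$;
\item $n=5$, $\bt=\frac{5\al-1}8$, $\lm_1=\lm_2=\frac{3\bt}4$ and $B$ is a quotient of $5\A(\al,\bt)$.
\end{enumerate}
If $\bt=\hf$, then either $\al=2$ and $\lm_1=1$, or $B$ is a quotient of $S(\dl)$ or $\IY_3(\al,\hf,\frac\dl2)$ with $\dl\in N(n)$, or $\ch\FF>0$ and $B$ is a quotient of $\Cl$ or $\IY_5(\al,\hf)$.
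\end{proposition}
\begin{proof}
Since $n$ is odd, $s_1,s_2,s_4$ are invariant, and $T^3$ fixes $s_3$ and $s_6$.

Let $\bt=\hf$. If $\lm_1\neq1$, then \eqref{half} is a three-term relation and Lemma \ref{three} applies. If $\lm_1=1$ and $\al\neq2$, then \eqref{half} gives $\lm_2=1$ and $v_2=4v_1$. This is the relation of $\IY_5(\al,\hf)$. Here $T$ is unipotent on the span of the axes, so $\ch\FF>0$.

From now on $\bt\neq\hf$, so $s_0$ is a non-zero multiple of $b_0$. Let $n=3$. If $v_1=0$, then the invariance of $s_1$ gives $\lm_1=\frac\bt2$ and $s_1=-\frac\bt2\sum b_i$, which is (1). Otherwise, as $v_2=v_1$, \eqref{BC} gives
\[
4(2\al-1)\lm_1=3\al^2+3\al\bt-\al-2\bt.
\]
For $\al=\hf$ the right side is $\frac14(1-2\bt)\neq0$, so we have (2).

Let $n>3$. By Lemma \ref{three}, neither $(b_i)$ nor $(b_{2i})$ has a three-term relation. Hence $v_1\neq0$, and \eqref{BC} gives $\ep_1=\ep_2=0$. In particular, $\lm_1=\lm_2$. We claim that $n=5$ and $v_1+v_2=0$.

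Suppose $\al\neq4\bt$. By \eqref{BC}, $v_2+Pv_1=0$ for some $P$, so $r=x_2+Px_1+Qb_0$ is invariant for some $Q$. Applying \eqref{transfer} to $r=Tr=T^2r$ gives
\[
Qs_0\equiv Ps_0+s_3\equiv s_0+Ps_3.
\]
Since $T^3$ fixes $s_3$ but not $s_0$, we get $Q=P$, then $s_3\equiv0$, and then $P=1$. Now $r=Tr$ says $b_{-2}=b_3$, as claimed.

Suppose $\al=4\bt$, so that $\ch\FF\neq3$. Then $\nu=0$ by \eqref{BC}, that is, $h_1=h_2=\bt(1-2\bt)$. Take $(j,k)=(1,2)$, so that $w=(T+T^{-1}-2)s_3\equiv-3s_3$. By \eqref{IB},
\begin{equation}\label{Lw}
Lw\in(1-2\bt)(v_1+v_2)+\FF b_0.
\end{equation}
Substituting this in \eqref{IC}, we find $Q\in\FF$ such that
\[
Rs_0\equiv-10s_3,\qquad\text{where }R=T^{-2}+T^{-1}+Q+T+T^2.
\]
So $T^3$ fixes $r=Rb_0$. Applying \eqref{transfer} to $r=T^3r$ and $Tr=T^4r$ gives
\[
Q(s_0-s_3)\equiv s_5,\qquad s_0\equiv s_5+s_6.
\]
If $Q=0$, then $T^3$ fixes $s_0$, which is false. So $T^5$ fixes $g=s_0-s_3$. Hence $Rg\equiv(Q-1)g$, while $Rs_3\equiv(Q-2)s_3$. Thus $(Q-1)g\equiv-(Q+8)s_3$. Both sides are fixed by $T^5$ and by $T^3$, so both are invariant. But $g$ is not invariant, since $T^3$ moves $s_0$. Therefore $Q=1$ and $9s_3\equiv0$. So $T^5$ fixes $s_0$ and $n=5$. Now $w=0$, and \eqref{Lw} completes the proof of the claim.

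Comparing $v_1+v_2=0$ with the invariant vector $\sum b_i$, we obtain $\lm_1=\frac{3\bt}4$ and $s_1+s_2=-\frac\bt2\sum b_i$. Then $\ep_1=0$ reads $8\bt=5\al-1$, and Corollary \ref{table} gives (3).
\end{proof}

\subsection{The Highwater algebra and its cover}

Here the period is arbitrary. For $j,k\geq1$, define
\[
y_{j,k}=\sum_{r=0}^2(T^rs_j)(T^{r+1}s_k-T^{r-1}s_k).
\]
On vectors fixed by $T^3$, this expression is bilinear and alternating in $(s_j,s_k)$, and it is zero if either vector is invariant. It vanishes in $\hH$.

\begin{proposition}\label{HW}
Let $(\al,\bt)=(2,\hf)$ and $\lm_1=1$. Then, for every $d\geq0$, we have $\lm_d=1$ and either $s_d$ is invariant, or
\[
\ch\FF=5,\quad3\mid d,\quad T^3s_d=s_d\quad\text{and}\quad L(T+T^{-1}-2)s_d=0.
\]
If all the $y_{j,k}$ vanish, then $B$ is a quotient of $\hH$, and of $\cH$ when every $s_d$ is invariant.
\end{proposition}
\begin{proof}
We use induction on $d$, the cases $d\leq1$ being clear. Write $d=j+k$, where $j\in\{1,2\}$, $k\geq1$ and $s_k$ is invariant, and put $\Delta=T^j+T^{-j}-2$. By induction, $h_j=h_k=\ep_k=0$, $L\Delta s_{k-j}=0$ and $(\Delta-2)s_{k-j}\equiv0$. Now \eqref{IA} and \eqref{IB} give $Lw=0$, so $L\Delta s_d=0$. Then \eqref{IC} becomes
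\[
4(\lm_d-1)b_0+(\Delta-2)s_d\equiv0.
\]
Applying $T^d-1$ gives $(\lm_d-1)(b_d-b_0)=0$, so $\lm_d=1$ whether or not $b_d=b_0$. Hence $(T^j+T^{-j}-4)s_d$ is invariant.

Let $\ch\FF\neq5$ and $z=(T-1)s_d$, so that $(T^j+T^{-j})z=4z$. If $d=2$, then $Tz=-z$ and $6z=0$. If $d>2$, both values of $j$ are allowed, and $4z=(T^2+T^{-2})z=14z$. So $z=0$.

Let $\ch\FF=5$. Then $(T^j+1+T^{-j})s_d$ is invariant, so $T^{3j}$ fixes $s_d$, as does $T^d$. If $3\nmid d-1$, take $j=1$ and we are done. Otherwise take $j=2$. Then $T^2$ fixes $s_d$, and so $3s_d$ is invariant. This completes the induction.

Let $M$ be $\cH$ if every $s_d$ is invariant and $\hH$ otherwise. There is a linear map $\psi\colon M\to B$ which commutes with $T$ and matches up the $b_i$ and the $s_d$. In both algebras, multiplication by $b_0$ is given by \eqref{Ls} and
\[
L(T+T^{-1})s_d=2Ls_d,\qquad L(T-T^{-1})s_d=\hf(T-T^{-1})s_d,
\]
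the last because $\tau_0$ negates this vector. So Lemma \ref{rec} applies. Fix $j,k$ and consider the $3\times3$ array
\[
\omega_{rt}=(T^rs_j)(T^ts_k)-\psi\big((T^r\hat s_j)(T^t\hat s_k)\big),\qquad r,t\in\mathbb Z/3.
\]
By the lemma, with $x=\hat s_j$ and $x=(T+T^{-1})\hat s_j$, and by translation, its diagonal and its column sums are zero. By symmetry, so are its row sums. Hence $\omega_{r,r\pm1}=\pm\omega_{01}$ for all $r$, and $y_{j,k}=6\omega_{01}$. So if all the $y_{j,k}$ vanish, $\psi$ is a homomorphism.
\end{proof}

\section{Adding a fixed axis}\label{sec:fixed}

Let $A$ be a completion on $X_1(1+n)$, $n\geq3$ odd, and $Y=\{a,b_0\}$. The automorphism $T=(\tau_1\tau_0)^{(n+1)/2}$ fixes $a$ and makes $(b_i)$ a dihedral sequence of period $n$. Since $\tau_a$ fixes the generators, $A_\bt(a)=0$. So $\sg=\sg_a$ is defined, and it commutes with every $\tau_i$. Write
\[
b_i=t_i+f_i,\qquad t_i=\ell a+e_i,\qquad e_i\in A_0(a),\quad f_i\in A_\al(a).
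\]
We call the component of a vector in $A_\al(a)$ its \emph{odd part}.

In this section we assume $\sg\neq1$, that is, $f_0\neq0$. Put $b_i'=\sg b_i=t_i-f_i$ and $c_i=(T\sg)^ib_0$. Then $(c_i)$ is a dihedral sequence of period $2n$. We write $s,v,\lm$ for the $s_1,v_1,\lm_1$ of $(b_i)$, and $s^*,v^*,\lm^*$ for those of $(c_i)$. The word invariant still refers to $T$.

\subsection{The basic relation}

\begin{lemma}\label{Jordan}
The vector $g=(\ell-\al)a-\al t_0$ lies in $A_{\{1,0\}}(b_0)$, and $A_Y$ is spanned by $a,e_0,f_0$. With $\rho=(1-\al)\ell/\al$, we have
\[
\ph(a)=\ell,\qquad t_0f_0=\hf f_0,\qquad f_0^2=\ell(1-\ell)a+\rho e_0,\qquad(1-2\al)(2\ell-\al)=0.
\]
If $\ell=\frac\al2$, then $a,b_0,b_0'$ multiply as in $3\C(\al)$, and so $A=\lla c_0,c_1\rra$.
\end{lemma}
\begin{proof}
Let $\pi=(1-\al)\ell-\al$ and $\pi'=(1-\al)\ph(a)-\al$. We have $g=ab_0-\al a-\al b_0=\pi a-\al e_0$. By \eqref{quad}, $ag=\pi a$ and $b_0g=\pi'b_0$. Applying $\ph_a$ to the latter gives $\ell(\pi-\pi')=0$. By symmetry $\ph(a)(\pi-\pi')=0$, so $\ph(a)=\ell$.

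The other components of $b_0g=\pi b_0$ are $e_0^2=(1-\rho)e_0$ and $e_0f_0=\frac{\pi(\al-1)}\al f_0$. From $b_0^2=b_0$ we read off $t_0f_0$ and $f_0^2$. The two values for $e_0f_0$ agree only if $(1-2\al)(2\ell-\al)=0$. If $\ell=\frac\al2$, these formulae give $ab_0=\frac\al2(a+b_0-b_0')$ and $b_0b_0'=\frac\al2(b_0+b_0'-a)$.
\end{proof}

Let $K=\ad_{t_0}$ and $F=\ad_{f_0}$, so that $L=K+F$. Define $q_d=(K-\bt)f_d$ and $p_d=Ff_d$. Note that $q_0=(\hf-\bt)f_0$. The vectors $f_d-f_{-d}$ and $t_d-t_{-d}$ are $\bt$-eigenvectors of $b_0$. Splitting this statement under $\sg$, we find that $K-\bt$ and $F$ kill the first vector and $F$ kills the second. So $q_d$ and $p_d$ are fixed by $\tau_0$ and, after translating, by $\tau_d$. As $n$ is odd, they are invariant for $d=1,2$, and then $s_d$ has odd part $2q_d$.

Put $\bar e=e_1+e_{-1}$, $\bar f=f_1+f_{-1}$ and $\theta=2\bt-\ell$. We have
\begin{equation}\label{ef}
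F\bar e=2q_1+2(\bt-\al\ell)f_0,\qquad z:=(2K-\ell)\bar f=4q_1+\theta\bar f,
\end{equation}
and
\begin{equation}\label{lam}
\lm=\ell^2+\hf\ph(\bar e+\bar f),\qquad\lm^*=\ell^2+\hf\ph(\bar e-\bar f).
\end{equation}

\begin{lemma}\label{key}
We have $z\in\FF f_0$. Moreover,
\begin{equation}\label{phis}
(2K-\ell)F\bar e=(1-\al)\ph(\bar e)f_0,\qquad Fz\in(1-\al)\ph(\bar f)e_0+\FF a.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{seress}, $\ad_g$ commutes with $\ad_{b_0}$. As $\sg$ fixes $g$, it also commutes with $\ad_{b_0'}$, and hence with $F$. Evaluating on $\bar e$ and $\bar f$ gives
\[
FK\bar e=KF\bar e+(\al-\ell)F\bar e,\qquad KF\bar f\in FK\bar f+(\al-\ell)F\bar f+\FF a.
\]
On the other hand, splitting \eqref{quad} for $b_0$ under $\sg$ gives
\[
(KF+FK-\al F)\bar e=(1-\al)\ph(\bar e)f_0,\qquad(KF+FK-\al F)\bar f=(1-\al)\ph(\bar f)t_0.
\]
Together these yield \eqref{phis}. By \eqref{ef} and \eqref{phis}, $(K-\bt)z=2(2K-\ell)q_1\in\FF f_0$, and so $(L-\bt)z\in A_Y$. But $\tau_0$ fixes $z$, and on the fixed space of $\tau_0$ the operator $L-\bt$ has an inverse which is a polynomial in $L$. So $z\in A_Y\cap A_\al(a)=\FF f_0$.
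\end{proof}

We now divide into cases, according to whether $f_0$ and $e_0$ are invariant.

\subsection{The baric case}

Let $M$ be $3\C(2)$, or $5\A(\hf,\frac3{16})$ in characteristic $11$. All $\lm_d$ equal $1$ in $M$, so $\ph\circ T=\ph$. By Lemma \ref{rec}, $\ph\colon M\to\FF$ is a homomorphism. Define $M[a]=M\oplus\FF a^\circ\oplus\FF f$ by
\begin{equation}\label{bar}
(a^\circ)^2=a^\circ,\quad a^\circ f=\hf f,\quad f^2=0,\quad a^\circ x=0,\quad fx=\hf\ph(x)f\qquad(x\in M),
\end{equation}
and set $a=a^\circ+f$. The $5$-dimensional algebra $3\C(2)[a]$ is the one called $\mathrm{Bar}_{0,1}(\hf,2)$ in \cite{MS}.

\begin{proposition}\label{baric}
If $f_0$ is invariant, then $\al=\hf$. Either $\bt=2$ and $A\cong3\C(2)[a]$, or \textup{(E11)} holds and $A$ is a quotient of $5\A(\hf,\frac3{16})[a]$.
\end{proposition}
\begin{proof}
Write $f=f_0$. Since $f^2$ is invariant and $e_0$ is not, $\rho=0$. So $\ell=0$, $\al=\hf\neq\bt$, $f^2=0$ and $e_if=b_if=b_ia=\hf f$. Hence $\ph(f)=0$, and \eqref{phis} gives $\ph(\bar e)=2$. Thus $\lm=1$. By Proposition \ref{odd}, either $n=3$ and $\bt=2$, or $n=5$ and $\frac3{16}=\bt=\frac43$. In the second case $55=0$, and characteristic $5$ is ruled out by $\bt\neq\hf$. So $\lla b_0,b_1\rra$ is a quotient of one of the two algebras $M$.

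The element $a^\circ=a-f$ annihilates every $b_i$ and so, by \eqref{seress}, also $b_0b_1$. As $b_0b_1=e_0e_1+f$, we get $f(b_0b_1)=a(b_0b_1)=\hf f$. The $b_i$ and $b_0b_1$ span $\lla b_0,b_1\rra$, so \eqref{bar} holds and $A$ is a quotient of $M[a]$.

Multiplying by $a^\circ$ and by $f$ shows that the kernel lies in $\ker\ph\subset M$. For $M=3\C(2)$ we have $\ch\FF\neq3$, as $\al\neq\bt$. So $\ker\ph$ is an irreducible $S_3$-module. It contains $b_0-b_1$, and hence the kernel is zero.
\end{proof}

\subsection{The $2$-generated cases}

\begin{proposition}\label{twogen}
If $f_0$ is not invariant, then $\ell=\frac\al2$, $A=\lla c_0,c_1\rra$ and one of the following holds:
\begin{enumerate}
\item $(\al,\bt)=(2,\hf)$ and $\lm^*=1$;
\item $A$ is a quotient of $\IY_3(\al,\hf,\mu)$, where $2\mu\in N(2n)$;
\item $n=3$ and $A$ is a quotient of $6\A(\al,\frac{\al^2}{4(1-2\al)})$ or $6\J(2\bt,\bt)$.
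\end{enumerate}
\end{proposition}
\begin{proof}
We use repeatedly that $\bt=\hf$ implies $\al\neq\hf$, and hence $\ell=\frac\al2$ and $\rho\neq0$.

\smallskip\noindent\emph{Step 1: $(\al,\bt)=(2,\hf)$.} Here $\ell=1$ and $\theta=0$. So $4q_1=z$ is an invariant multiple of $f_0$, and thus zero. Since $(2K-1)f_0=0$ and $e_0f_0=-\frac32f_0\neq0$, \eqref{ef} and \eqref{phis} give $\ph(\bar e)=\ph(\bar f)=0$. Hence $\lm^*=1$. From now on $(\al,\bt)\neq(2,\hf)$, so $\theta=0$ implies $\bt\neq\hf$.

\smallskip\noindent\emph{Step 2: $e_0$ is invariant.} Then $t_0=t_1$ and $q_1=(\hf-\bt)f_1$. So $\bt=\hf$, $q_1=0$ and $\theta\neq0$. By Lemma \ref{key}, $\bar f=-2\mu f_0$ for some $\mu$. Therefore $c_1+c_{-1}-2\mu c_0$ is a multiple of $t_0$, and so is fixed by $T\sg$. Since $c_0$ has the non-zero $\al$-eigenvector $a-b_0'$, the algebra $A$ is not a quotient of $S(\dl)$ or $\Cl$. So Lemma \ref{three} gives (2). From now on $e_0$ is not invariant.

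\smallskip\noindent\emph{Step 3: $n=3$.} If $\bt\neq\hf$, then $n\in\{3,5\}$ by Proposition \ref{odd}. Suppose $\theta\neq0$. By Lemma \ref{key}, $\bar f-\dl f_0$ is invariant for some $\dl$, so it equals $f_2+f_0-\dl f_1$. Applying $K-\bt$ and $F$ shows that $(1+\dl)q_0$ and $(1+\dl)f_0^2$ are invariant. If $\dl\neq-1$, the first gives $\bt=\hf$, and then the second makes $e_0$ invariant, a contradiction. So $\dl=-1$ and $T^3$ fixes $f_0$. This gives $n=3$ if $\bt\neq\hf$. If $\bt=\hf$, then $T^3$ fixes $f_0^2$, hence $e_0$, and again $n=3$.

Suppose $\theta=0$ and $n=5$. Lemma \ref{key}, for $(b_i)$ and for $(b_{2i})$, gives $q_1=q_2=0$. The odd part of $s_1+s_2=-\frac\bt2\sum b_i$ is then $\sum f_i=0$. Applying $K-\bt$ gives $q_0=0$, contrary to $\bt\neq\hf$.

So $n=3$, and the $s_2$ and $v_2$ of the sequence $(c_i)$ are $s$ and $v$. Put $r=f_0+\bar f$. As $4q_1+\theta r$ is an invariant multiple of $f_0$,
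\begin{equation}\label{n3}
4q_1=-\theta r,\qquad z=-\theta f_0.
\end{equation}

\smallskip\noindent\emph{Step 4: $\ell=\frac\al2$.} We may assume $\al=\hf$. Then $r\neq0$, for otherwise $q_0=(K-\bt)r-2q_1=0$. In particular, $\bar f\notin\FF f_0$. By Proposition \ref{odd}, $v=0$ and $s=-\frac\bt2\sum b_i$. Taking odd parts gives $\theta=\bt$, that is, $\ell=\bt$.

Now apply \eqref{B1} to $(c_i)$. Modulo $A_Y$ we have $L(\sg s-s)=-\bt v^*$, so $A_Y$ contains
\[
\big(\nu-\bt(2\bt-\al)\big)v^*=\hf(4\bt-1)(\bt-1)v^*.
\]
But $s^*$ is fixed by $(T\sg)^3=\sg$, so the odd part of $v^*$ lies in $-\frac\bt2\bar f+\FF f_0$. Hence $v^*\notin A_Y$, and $\ell=\bt=\frac14$.

\smallskip\noindent\emph{Step 5: the multiplication.} We now have $a+b_0'\in A_{\{1,0\}}(b_0)$ and $a-b_0'\in A_\al(b_0)$. By \eqref{seress}, and since $a\bar e=0$,
\[
2\al F\bar e=2a(L\bar e)=L(L-2F)\bar e+(a-b_0')(L\bar e).
\]
By the fusion law, $L$ maps the last term into $A_Y$. So applying $L$ and using \eqref{quad}, we get $4LF\bar e-\al L\bar e\in A_Y$. Modulo $A_Y$,
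\[
F\bar e=-\tfrac\theta2\bar f,\qquad L\bar e=v+v^*,\qquad L\bar f=v-v^*.
\]
So $\bt v+(\ell-\bt)v^*$ lies in $A_Y$. Being in $A_\al(b_0)$, it equals $\xi(a-b_0')$ for some $\xi$. Since $b_1+b_2\equiv-b_0$ and $b_1'+b_2'\equiv-b_0'$, this gives
\[
\big(\bt(\tfrac\bt2-\lm)+(\ell-\bt)(\bt-\lm^*)\big)b_0+\big(\xi-\tfrac\bt2(\ell-\bt)\big)b_0'\equiv0.
\]
Neither $e_0$ nor $f_0$ is invariant, so both coefficients vanish. With these values, the equation $\bt v+(\ell-\bt)v^*=\xi(a-b_0')$ is the second relation in \eqref{six} for the sequence $(c_i)$.

By \eqref{phis} and \eqref{n3}, $\lm-\lm^*=\ph(\bar f)=-\frac\theta2$. The vanishing of the first coefficient now gives $\lm^*=\frac\bt2+\frac{\bt^2}\al$, which is the first relation in \eqref{six}. By \eqref{lam}, $\ph(\bar e)=\frac{2\bt^2}\al-\frac{\al^2}2+\frac\al4$. On the other hand, $F\bar e=-\frac\theta2\bar f+(2\bt-\al^2-\frac\theta2)f_0$, so \eqref{phis} gives
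\[
(1-\al)\ph(\bar e)=\hf(2\bt-\tfrac\al2)^2+(1-\tfrac\al2)(\bt+\tfrac\al4-\al^2).
\]
Comparing the two, we obtain
\[
(2\bt-\al)\big(4\bt(1-2\al)-\al^2\big)=0.
\]
Let $M$ be the corresponding algebra $6\J$ or $6\A$, and map its basis to $c_0,\dots,c_5,s^*,a$. Products with axes are preserved, by \eqref{Ls}, \eqref{six} and the $3\C(\al)$ relations. So Lemma \ref{rec} gives (3).
\end{proof}

\section{The completions}\label{sec:main}

\begin{theorem}\label{main}
Let $X=\langle a,b,c\rangle\cong X_1(1+n)$, with $n\geq3$ odd and $a$ the fixed axis, and let $Y=\langle a,b\rangle$. Let $A$ be a completion of a shape on $X$ for $\mathcal M(\al,\bt)$. In case \textup{(E5)}, assume also that the vectors $y_{j,k}$ vanish, where they are formed from $(b_i)$ if $\sg_a=1$ and from $(c_i)$ otherwise.
\begin{enumerate}
\item If $\sg_a=1$, then $A_Y\cong2\mathrm B$ and $A\cong1\A\oplus\lla b,c\rra$. The second summand is a quotient of one of
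\begin{enumerate}
\item $3\C(\bt)$, $3\A(\al,\bt)$, $5\A(\al,\frac{5\al-1}8)$, $\cH_n$, $\hH_n$;
\item $S(\dl)$, $\IY_3(\al,\hf,\frac\dl2)$, with $\dl\in N(n)$;
\item $\Cl$, $\IY_3(\al,\hf,1)$, $\IY_5(\al,\hf)$, in positive characteristic.
\end{enumerate}
\item If $\sg_a\neq1$, then $A_Y$ is of Jordan type $\al$ and is not $2\mathrm B$. One of the following holds:
\begin{enumerate}
\item $A$ is symmetric and $2$-generated, with axet $X(2n)$, and is a quotient of $6\A(\al,\frac{\al^2}{4(1-2\al)})$, of $6\J(2\bt,\bt)$, of $\IY_3(\al,\hf,\mu)$ with $2\mu\in N(2n)$, of $\cH^J_{2n}$, or of $\hH^J_{2n}$ with $3\mid n$;
\item $(\al,\bt)=(\hf,2)$ and $A\cong\mathrm{Bar}_{0,1}(\hf,2)$;
\item \textup{(E11)} holds and $A$ is a quotient of $5\A(\hf,\frac3{16})[a]$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Number the axes so that $b=b_0$ and $c=b_1$. If $\sg_a=1$, then $b_i=\ell a+e_i$ with $\ell^2=\ell$. If $\ell=1$, then $a\in A_1(b_i)=\FF b_i$, which is false. So all $b_i$ lie in $A_0(a)$. This gives $A_Y\cong2\mathrm B$ and the direct sum. If $\sg_a\neq1$, then $ab\neq0$, and $A_Y$ has Jordan type $\al$ because $\tau_a$ and $\tau_b$ both fix it pointwise.

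Propositions \ref{odd}, \ref{baric} and \ref{twogen} now give the lists, unless $(\al,\bt)=(2,\hf)$ and the relevant sequence, $(b_i)$ or $(c_i)$, has $\lm_1=1$. In that case we apply Proposition \ref{HW}. Since $b_n=b_0$, $c_{2n}=c_0$ and $c_i+c_{i+n}-c_ic_{i+n}=a$, it only remains to show that the $y_{j,k}$ vanish outside (E5).

If $\ch\FF\neq5$ or $3\nmid n$, then every $s_d$ is invariant, so they vanish and we may use $\cH$. This leaves characteristic $5$ and $n\in\{3,9\}$. If the period is $3$, $6$ or $9$, then each $s_d$ with $3\mid d$ is $0$ or $s_3$, and the $y_{j,k}$ vanish because they are alternating.

Finally, consider $(c_i)$ with $n=9$, and put $U=T\sg$. Here $s_9=e_0$, so $e_3=e_0$ by Proposition \ref{HW}. Hence $c_3+c_{12}=c_0+c_9$, and \eqref{transfer} gives $s_3+s_6=s_9$. It therefore suffices to treat $y_{9,3}=\sum e_rz_r$, where $z_r=(U^{r+1}-U^{r-1})s_3$. The vector $z_r$ is fixed by $\sg=U^9$ and negated by $\tau_r$. So $az_r=0$ and $b_rz_r=b_r'z_r=\hf z_r$. Thus $y_{9,3}=\hf\sum z_r=0$.
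\end{proof}

Without case (2)(c) and the assumption in (E5), this is the statement in \cite{MS}. We finish by showing that neither can be removed.

\begin{example}\label{ex11}
Let $\ch\FF=11$, $M=5\A(\hf,\frac3{16})$ and $A=M[a]$. By \eqref{bar}, each $b_i$ is an axis of $A$: its $0$-eigenspace gains $a^\circ$, its $\hf$-eigenspace gains $f$, and $\ph=\ph_{b_i}$ vanishes on its other eigenspaces in $M$. The idempotent $a$ has $\hf$-eigenspace $\FF f$ and $0$-eigenspace $\{x-\ph(x)f:x\in M\}$. The latter is a subalgebra because $\ph$ is a homomorphism. So $a$ is an axis, fixed by every $\tau_i$, with $\tau_a=1\neq\sg_a$.

As $2ab_0=f$, the axes $a,b_0,b_1$ generate $A$. So $A$ is an $8$-dimensional completion on $X_1(1+5)$. No algebra in (2)(a) or (2)(b) exists for $(\al,\bt)=(\hf,\frac3{16})=(6,5)$.
\end{example}

\begin{example}\label{ex5}
Assume (E5) and let $M=\hH_n$. By \cite[Corollary 10.1]{FMM}, a basis of $M$ consists of $b_0,\dots,b_{n-1}$ and the images of those basis vectors $T^rs_d$ of $\hH$ with $d<\frac n2$. In particular, it includes all $T^rs_3$ and $T^rs_6$. Define a symmetric bilinear form on $M$ by
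\[
\omega(T^rs_3,T^{r\pm1}s_6)=\pm1,
\]
with all other values on pairs of basis vectors zero. Then $T$ preserves $\omega$ and $\tau_0$ negates it. On $\tilde M=M\oplus\FF y$, define
\[
x*x'=xx'+\omega(x,x')y,\qquad b_i*y=\hf y,\qquad(T^rs_d)*y=y*y=0\qquad(x,x'\in M).
\]
Setting $Ty=y$ and $\tau_0y=-y$ extends $T$ and $\tau_0$ to automorphisms of $\tilde M$. The adjoint of $b_0$ is unchanged on $M$. So is the product on the fixed space of $\tau_0$, since $\omega$ vanishes there. Hence $b_0$, and so every $b_i$, is an axis of $\tilde M$.

Now $y_{3,6}=6y\neq0$, so $b_0$ and $b_1$ generate $\tilde M$. Its dimension is $\dim\hH_n+1$, which is greater than that of any algebra in Theorem \ref{main}(1). So $1\A\oplus\tilde M$ is a completion which is not on the list.
\end{example}

\begin{remark}
Both examples are also missing from the classification of symmetric $2$-generated algebras, as stated in \cite{MS,MM}. In Example \ref{ex11}, $\lla b_0,b_1'\rra=M\oplus\FF f$ has axet $X(10)$ and $\bt\neq\hf$, unlike every algebra in Yabe's list. As for Example \ref{ex5}, the last step in the proof of \cite[Theorem 1]{FM} (arXiv version) subtracts two relations, and in doing so cancels $s_{\bar0,3h}s_{\bar1,3k}$ against $s_{\bar1,3h}s_{\bar0,3k}$. In $\tilde M$ these products differ by $2y$ when $(h,k)=(1,2)$.
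\end{remark}

\end{document}
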